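\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{notation}[thm]{Notation}
\newtheorem{prevress}[thm]{Previous results}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\map}{\dashrightarrow}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\irr}{\operatorname{Irr}}
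\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ner}{\operatorname{N\acute{e}r}}
\newcommand{\nero}{\operatorname{N\acute{e}r}^{\circ}}

\begin{document}

\title[N\'eron models and singular minimal models]{N\'eron models, singular minimal models, and\\ the non-klt locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the identity component of a N\'eron model acts regularly on a minimal model with arbitrary singularities iff it does so along the non-klt locus. This holds in every characteristic. In particular, it acts on all klt minimal models. It acts on all log canonical minimal models if its closed fibers are split unipotent, and we give a converse.

The main technical result is a sharp inequality for the divisors that are contracted by a rational action of a smooth group scheme with connected fibers.
\end{abstract}

\maketitle

Fix an excellent Dedekind scheme $S$ with function field $K$, an Abelian variety $A_K$, and an $A_K$-torsor $X_K$. The identity component $\nero(A_K)$ of the N\'eron model acts rationally on every model of $X_K$ over $S$, and one would like to know when this action is regular.

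Koll\'ar proved regularity for projective minimal models with terminal singularities \cite[Thm.1]{Kol25}. In characteristic 0 he also treated klt models and some log canonical ones, by resolving singularities and running minimal model programs.

Here we restrict neither the singularities nor the characteristic. By a {\it minimal pair} with generic fiber $X_K$ we mean a normal scheme $X$, flat and proper over $S$ with generic fiber $X_K$, and an effective $\q$-divisor $\Delta$ supported in closed fibers, such that $K_X+\Delta$ is $\q$-Cartier and nef over $S$. Our general results are Theorems~\ref{nef.thm} and~\ref{ineq.thm}. For N\'eron models they say the following.

\begin{thm}\label{ner.thm}
Let $(X,\Delta)$ be a minimal pair with generic fiber $X_K$, and set $G:=\nero(A_K)$. The rational action $G\times_SX\map X$ is regular iff it is defined at $(e,x)$ for every point $x$ of the non-klt locus of $(X,\Delta)$.

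The action is regular if, for every closed point $s\in S$, one of the following holds.
\begin{enumerate}
\item $(X,\Delta)$ is klt along $X_s$.
\item $(X,\Delta)$ is log canonical along $X_s$, and $X_s\subset\supp\Delta$.
\item $(X,\Delta)$ is log canonical along $X_s$, and $G_s$ is split unipotent.
\end{enumerate}
\end{thm}

A {\it split unipotent} group is a successive extension of copies of $\ga$. If $k(s)$ is perfect, the condition on $G_s$ in (\ref{ner.thm}.3) means that $A_K$ has purely additive reduction.

The next result shows that unipotence is the right condition. It uses the notion of an invariant divisor (\ref{transl.defn}). If a divisor over a closed fiber is not invariant, then $G$ does not act regularly on any model on which that divisor appears.

\begin{thm}\label{dich.thm}
Let $T$ be the spectrum of an excellent, Henselian DVR with algebraically closed residue field $k$. Let $(X,\Delta)$ be a minimal pair over $T$ that is log canonical but not klt, and set $G:=\nero(A_K)$. The following are equivalent.
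\begin{enumerate}
\item $G_k$ is unipotent.
\item Every divisor over $X$ with center in $X_k$ and discrepancy $\leq 0$ is invariant.
\end{enumerate}
If $X$ is projective and $\Delta=\red X_k$, then these are also equivalent to
\begin{enumerate}\setcounter{enumi}{2}
\item $G$ acts regularly on every log canonical minimal pair with generic fiber $X_K$.
\end{enumerate}
\end{thm}

The method also gives a criterion for semiabelian reduction.

\begin{cor}\label{semiab.cor}
Let $(X,\Delta)$ be a log canonical minimal pair over an excellent DVR with perfect residue field $k$. Assume that $X_k$ has multiplicity $1$ along some log canonical place; for example, $X_k$ is reduced and $\Delta=X_k$. Then $\nero(A_K)_k$ is semiabelian.
\end{cor}

\begin{prevress}
Regularity of birational actions of connected groups on terminal minimal models goes back to Hanamura \cite{Han87}. Kim proved it for N\'eron models of Lagrangian fibrations \cite[Thm.1.3]{Kim24}, and the relative theorem is \cite[Thm.7]{Kol25}.

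The closest earlier result for pairs is \cite[Thm.47]{Kol25}. It assumes characteristic 0, a projective, log canonical pair with terminal generic fiber, a semiample log canonical class, and that $\supp\Delta$ contains every fiber that meets a log canonical center. It is a special case of Theorem~\ref{nef.thm}. Its consequence \cite[Cor.51]{Kol25} gives (\ref{ner.thm}.1--2) for projective models in characteristic 0, and the klt case is used in \cite{Kim26}. For Corollary~\ref{semiab.cor} in characteristic 0, compare \cite[Thm.42 and Cor.52]{Kol25}.

To our knowledge, the criterion in Theorem~\ref{ner.thm}, case (\ref{ner.thm}.3), and Theorems~\ref{dich.thm} and~\ref{ineq.thm} are new even for complex projective morphisms.

Several of the tools are classical. Regular points of rational actions were introduced by Weil \cite{Wei55}; see also \cite{Kra18}. Lemma~\ref{purity.lem} adapts the proof of his extension theorem \cite[Sec.4.4]{BLR90}. Generic translates of valuations come from \cite{Sum74, LV83}. The link between small discrepancy and invariance appears in \cite[Lem.50]{Kol25}, where it is proved with an equivariant log resolution. Proposition~\ref{neg.prop} is a variant of the usual comparison of two minimal models \cite[3.52]{KM98}. Proposition~\ref{unip.prop} is related to the absence of $\ga$-actions on log smooth complex pairs with pseudo-effective log canonical class; see \cite{Hu16}.
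\end{prevress}

\begin{rems}\label{intro.rems}{\ }

(\ref{intro.rems}.1) No minimal model program is run, and resolution is used only for surfaces. Projectivity plays no role in Theorems~\ref{nef.thm} and~\ref{ineq.thm}, so we state them for proper morphisms. We do assume throughout that the base is excellent.

(\ref{intro.rems}.2) We do not prove that klt or log canonical minimal pairs exist in positive or mixed characteristic. The projective model required in the last part of Theorem~\ref{dich.thm} is known to exist over ${\mathbb C}[[t]]$; see \cite{KNX18}.

(\ref{intro.rems}.3) Whenever Theorem~\ref{ner.thm} gives a regular action, the smooth locus of $X\to S$ is an open subscheme of $\ner(X_K)$ by \cite[Lem.18]{Kol25}.
\end{rems}

\section{Main technical theorems}

\begin{notation}\label{main.not}
Schemes are Noetherian and separated. From now on $S$ is any integral, excellent scheme with a dualizing complex, and $K$ is its function field. Products are taken over $S$.

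Let $G\to S$ be a smooth group scheme of finite type with connected fibers of dimension $n$. Let $\pi:X\to S$ be proper and dominant, with $X$ integral and normal. Then $P:=G\times X$ is integral and normal. We write $\pr:P\to X$ for the projection, $e:X\to P$ for the unit section, and $\iota(g,x):=(g^{-1},x)$. Pull-back by $\pr$ is denoted by a subscript $P$. The fibers of $\pr$ are geometrically integral, so every prime divisor of $P$ that does not dominate $X$ is $E_P$ for a prime divisor $E\subset X$.

A {\it model} of $X$ is a normal, integral scheme $X'$ with a proper, birational morphism to $X$. A {\it divisor over} $X$ is a prime divisor $E$ on some model; we identify it with its valuation $\ord_E$. Its {\it center} is its image in $X$, a closed set. It gives a divisor $E_P$ over $P$.

Let $\Delta$ be an effective $\q$-divisor on $X$ such that $K_X+\Delta$ is $\q$-Cartier. We use the log discrepancy $\ld(E):=1+a(E,X,\Delta)$. For divisors over $P$, $\ld$ refers to the pair $(P,\Delta_P)$. Since $\pr$ is smooth, $\ld(E_P)=\ld(E)$.

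The pair is {\it klt} (resp.\ {\it log canonical}) {\it along} $Z\subset X$ if $\ld(E)>0$ (resp.\ $\geq 0$) for every $E$ whose center meets $Z$. The {\it non-klt locus} is the union of the centers of the divisors with $\ld(E)\leq 0$. For a log canonical pair, the divisors with $\ld(E)=0$ are its {\it log canonical places,} and their centers are its {\it log canonical centers.} Finally, {\it $\pi$-nef} means nef on every fiber of $\pi$.
\end{notation}

\begin{defn}[Rational actions]\label{action.defn}
A {\it rational action} is a rational $S$-map $\mu:P\map X$ such that
$$
\phi:P\map P,\qquad (g,x)\mapsto\bigl(g,\mu(g,x)\bigr)
$$
is birational and $\mu(gh,x)=\mu\bigl(g,\mu(h,x)\bigr)$. This is the same as a rational action $\mu_K$ of $G_K$ on $X_K$. It is {\it regular} if $\mu$ is a morphism. The {\it irregular locus} is the closed set
$$
\irr:=\{x\in X:\mu\mbox{ is not defined at }e(x)\}.
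$$

Since $P\to G$ is proper, $\phi$ induces a permutation $\phi_*$ of the divisors over $P$. We call the action {\it admissible} if $\ld(\phi_*F)\geq\ld(F)$ for every prime divisor $F\subset P$ that dominates $S$. This is a condition on the generic fiber only, and it holds in both of the following cases.
\begin{enumerate}
\item $\mu_K$ is regular and preserves $\Delta_K$.
\item $X_K$ has canonical singularities, $\Delta_K=0$, and $\mu_K$ is arbitrary.
\end{enumerate}
The first is clear, and the second follows from Lemma~\ref{discrep.lem}. In particular, every regular action that preserves $\Delta$ is admissible.
\end{defn}

\begin{thm}\label{nef.thm}
Assume that $\mu$ is admissible and $K_X+\Delta$ is $\pi$-nef.
\begin{enumerate}
\item Every connected component of $\irr$ meets the non-klt locus, and $\mu$ is regular iff $\irr$ is disjoint from the non-klt locus. In particular, $\mu$ is regular if $(X,\Delta)$ is klt.
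\item Let $(X,\Delta)$ be log canonical. Then $\mu$ is regular if every log canonical center $Z$ satisfies one of the following.
\begin{enumerate}
\item Every prime divisor $E\subset X$ with $\pi(E)=\pi(Z)$ lies in $\supp\Delta$.
\item The fiber of $G$ over the generic point of $\pi(Z)$ is split unipotent.
\item $Z$ dominates $S$ and $\mu_K$ is regular.
\end{enumerate}
\end{enumerate}
\end{thm}

We derive this from a statement with no positivity assumption. It involves two invariants of a divisor.

\begin{defn}[Generic translates]\label{transl.defn}
Let $v$ be a $\z$-valued valuation, possibly trivial, of a field $F\supset K$, with a center on $S$. Let $\OO_v$ be its ring. The local ring of $G\times\spec\OO_v$ at the generic point of the closed fiber defines an extension $v_G$ of $v$ to the function field of $G_F$. For example, $(\ord_E)_G=\ord_{E_P}$.

For $F=k(X)$, the {\it generic translate} of $v$ is the valuation
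$$
\bar v(f):=v_G(\mu^*f).
$$
Thus $\bar v$ is the restriction of $\phi_*(v_G)$ to $k(X)$ via $\pr$. We say that $v$ is {\it invariant} if $\phi_*(v_G)=v_G$.

By Lemmas~\ref{inv.lem} and~\ref{discrep.lem}, the generic translate of a divisor $E$ over $X$ is either trivial or equal to $m\cdot\ord_D$, where $m\geq 1$ and $D$ is an invariant divisor over $X$. We set
$$
\delta(E):=1\ \mbox{ in the first case, and }\ \delta(E):=m\cdot\ld(D)\ \mbox{ in the second.}
$$
\end{defn}

\begin{defn}[The negative part]\label{sigma.defn}
For a divisor $E$ over $X$, let $\sigma(E)\in[0,\infty]$ be the infimum of the real numbers $c$ with the following property. There is a Cartier divisor $H$ on $X$ and, for arbitrarily small rational $\epsilon>0$, an effective $\q$-Cartier $\q$-divisor $N_\epsilon$, such that
$$
K_X+\Delta+\epsilon H-N_\epsilon\ \mbox{ is $\pi$-nef,}\quad\mbox{and}\quad\ord_E N_\epsilon\leq c.
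$$
This is modeled on the coefficient of $E$ in the negative part of Nakayama's $\sigma$-decomposition \cite[Chap.III]{Nak04}. If $K_X+\Delta$ is $\pi$-nef, then $\sigma(E)=0$ for every $E$.
\end{defn}

\begin{thm}\label{ineq.thm}
Assume that $\mu$ is admissible. The set $\irr$ has pure codimension $1$, and it is empty iff $\mu$ is regular.

Let $I$ be a connected component of $\irr$ along which $(X,\Delta)$ is log canonical, and let $E\subset I$ be an irreducible component. Then
$$
\sigma(E)\geq\coeff_E\Delta+\delta(E).
\eqno{(\ref{ineq.thm}.1)}
$$
If the generic translate of $E$ is $m\cdot\ord_D$, then the center of $D$ meets $I$, its image in $S$ is $\pi(E)$, and $G$ acts nontrivially on $D$ in the sense of (\ref{triv.say}).
\end{thm}

So, for a klt pair, $\irr$ is a union of divisors with $\sigma(E)>0$. Hence in the klt case of Theorem~\ref{nef.thm} it is enough that $\sigma$ vanish on the prime divisors of $X$.

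The proofs are completed in (\ref{ineq.pf}) and (\ref{nef.pf}). Two examples show that the statements are sharp.

\begin{exmp}[A chain of irregular curves]
Let $C$ be a complex elliptic curve, acting on $C\times{\mathbb A}^1\to{\mathbb A}^1$. Blow up a point of the central fiber, and then repeatedly blow up the point where its birational transform $D$ meets the last exceptional curve. We get a surface $X$ with exceptional curves $E_1,\dots,E_r$. The central fiber is $D+\sum jE_j$ and $K_X\sim\sum jE_j$. The generic translate of $E_j$ is $j\cdot\ord_D$, and $\irr=E_1\cup\cdots\cup E_r$.

Take $\Delta=(1-c)D$ with rational $0\leq c\leq 1$. Then $K_X+\Delta\sim_{\q}c\sum jE_j$, so $\sigma(E_j)\leq cj=\delta(E_j)$. Thus (\ref{ineq.thm}.1) is an equality for all $j$ and $c$.

For $c=0$ the pair is minimal, its non-klt locus is $D$, and only $E_r$ meets $D$. So (\ref{nef.thm}.1) fails for irreducible components.
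\end{exmp}

\begin{exmp}[Weierstrass models]
Work over an excellent DVR with uniformizer $t$ and algebraically closed residue field of characteristic $\neq 2,3$. Let $X_0$ be a minimal Weierstrass model $y^2=x^3+ax+b$, and let $X_1$ be the Weierstrass model $y^2=x^3+t^4ax+t^6b$. Then $X_1$ is normal and $K_{X_1}\sim 0$. Its central fiber is the divisor obtained by blowing up the origin of the central fiber of $X_0$. This divisor is not invariant, so the action on $X_1$ is never regular.

Comparing the forms $dx/y$ shows that $X_1$ has the same discrepancies as $\bigl(X_0,(t=0)\bigr)$. Hence $X_1$ is log canonical iff the reduction is good or multiplicative. Therefore klt cannot be weakened to log canonical in (\ref{ner.thm}.1), even when $\Delta=0$, and log canonical cannot be dropped from (\ref{ner.thm}.3).
\end{exmp}

\section{The irregular locus}

In this section $\mu$ is any rational action. We repeatedly use descent of the domain of definition \cite[IV.20.3.11]{EGA}: if $j:Y'\to Y$ is a smooth morphism of integral schemes, $\nu$ is a rational map on $Y$, and $\nu\circ j$ is defined at $y'$, then $\nu$ is defined at $j(y')$.

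Let $V\subset P$ be the largest open set on which $\phi$ is an open embedding.

\begin{lem}\label{regpt.lem}
We have $\phi^{-1}=\iota\phi\iota$, $\phi(V)=\iota(V)$, and
$$
X\setminus\irr=\pr(V)=e^{-1}(V).
$$
On this open set $\mu\circ e$ is the identity. A prime divisor $E\subset X$ lies in $\irr$ iff $\phi_*E_P$ is exceptional over $P$.
\end{lem}

Proof. On $G\times G\times X$ we have the identity of rational maps
$$
\mu(g,x)=\pr\circ\,\phi^{-1}\bigl(h,\mu(hg,x)\bigr).
$$
If $(h,x)\in V$, the right hand side is defined at $(h,e,x)$. By descent, $\mu$ is defined along $e(\pr(V))$, and the formula shows that $\mu\circ e$ is the identity there. Hence $\mu\circ e$ is the identity on all of $X\setminus\irr$.

Both sides of the associative law are now defined at $(g^{-1},g,x)$, where $(g,x)$ is the generic point of $P$. This gives $\phi^{-1}=\iota\phi\iota$, hence $\phi(V)=\iota(V)$. If $x\notin\irr$, then $\phi$ and $\phi^{-1}$ are both defined at $e(x)$ and fix it, so $e(x)\in V$. Thus $\pr(V)\subset X\setminus\irr\subset e^{-1}(V)\subset\pr(V)$.

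It follows that $E\not\subset\irr$ iff $V$ contains the generic point of $E_P$. As $P$ is normal, this holds iff $\phi_*E_P$ is a divisor on $P$. \qed

\begin{lem}\label{purity.lem}
The set $\irr$ has pure codimension $1$. If it is empty, then $\mu$ is regular.
\end{lem}

Proof. Let $x\in X$ be a point that lies on no prime divisor contained in $\irr$. We show that $x\notin\irr$. We may assume that $S$ is affine. Choose an affine neighborhood $x\in U\subset X$ and generators $f_i$ of its coordinate ring over $\OO_S$.

Suppose that some $\mu^*f_i$ has a pole along a prime divisor $F\ni e(x)$. Set $d:=\dim\OO_{X,x}$. Then $\dim\OO_{F,e(x)}=d+n-1$, and $e(X)\subset P$ is locally defined by $n$ equations. So the local ring of $F\cap e(X)$ at $e(x)$ has dimension $\geq d-1$. Hence $x$ has a generization $y$ of codimension $\leq 1$ with $e(y)\in F$. By assumption $\mu$ is defined at $e(y)$, and maps it to $y\in U$. Thus $\mu^*f_i$ is regular at $e(y)$, a contradiction. By normality all the $\mu^*f_i$ are regular at $e(x)$, so $x\notin\irr$.

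Assume next that $\irr=\emptyset$. Since $P\to G$ is proper, the unit section has an open neighborhood $W\subset G$ such that $\mu$ is defined on $W\times X$. Then $\mu(gh,x)=\mu\bigl(g,\mu(h,x)\bigr)$ is defined on $W\times W\times X$. The multiplication $W\times W\to G$ is smooth, and it is surjective since the fibers of $G$ are geometrically irreducible. So $\mu$ is a morphism by descent. \qed

\medskip
The next lemma allows us to treat the connected components of $\irr$ one at a time.

\begin{lem}\label{conn.lem}
Let $I$ be a connected component of $\irr$ and $E\subset I$ a prime divisor. Then the center of $\phi_*E_P$ on $P$ meets $e(I)$.
\end{lem}

Proof. Let $\Gamma\subset P\times_GP$ be the closed graph of $\phi$, with projections $p,q$. Pick $x\in E$. By Zariski's connectedness theorem, $M:=q\bigl(p^{-1}(e(x))\bigr)$ is connected. It lies in $e(X)$, since $p$ and $q$ are morphisms over $G$.

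We have $p^{-1}(V)=q^{-1}(\iota(V))$ and $e(x)\notin V$. So $M$ is disjoint from $\iota(V)$, that is, $M\subset e(\irr)$. Also, $\Gamma$ contains the diagonal of $e(X\setminus\irr)$, hence the diagonal of $e(X)$. Thus $e(x)\in M$, and therefore $M\subset e(I)$.

The birational transform $\tilde E\subset\Gamma$ of $E_P$ maps onto $E_P$, so it meets $p^{-1}(e(x))$. Hence $q(\tilde E)$, which is the center of $\phi_*E_P$, meets $M$. \qed

\section{Generic translates}

We continue with an arbitrary rational action.

\begin{lem}\label{inv.lem}
Let $v$ be a valuation of $k(X)$ as in (\ref{transl.defn}).
\begin{enumerate}
\item $\bar v$ is invariant, and it agrees with $v$ on $K$.
\item If $\phi_*(v_G)=u_G$ for some $u$, then $u=v$, so $v$ is invariant.
\item A prime divisor $E\subset X$ that does not dominate $S$ is invariant iff $E\not\subset\irr$.
\end{enumerate}
\end{lem}

Proof. The operation $v\mapsto v_G$ commutes with restriction to subfields containing $K$. Indeed, a local inclusion of valuation rings induces a dominant map between the closed fibers of the corresponding base changes of $G$.

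Set $w:=(v_G)_G$. It is defined by the closed fiber of $G\times G\times\spec\OO_v$, so it is fixed by the automorphism $\beta(g,h,x):=(g,gh,x)$. Let $\alpha(g,h,x):=\bigl(g,\mu(h,x)\bigr)$. By the previous paragraph, $\alpha_*w=\bar v_G$. Associativity says that $\phi\alpha=\alpha\beta$. Thus
$$
\phi_*(\bar v_G)=\alpha_*\beta_*w=\bar v_G.
$$
Since $\mu$ is an $S$-map, $\bar v$ and $v$ agree on $K$. This proves (1).

In (2), restricting to $k(X)$ gives $u=\bar v$. So $\phi_*(u_G)=u_G=\phi_*(v_G)$ by (1), and $u=v$.

An invariant prime divisor is not contained in $\irr$ by Lemma~\ref{regpt.lem}. Conversely, let $E$ be as in (3) with $E\not\subset\irr$. Then $\phi_*E_P$ is a prime divisor of $P$ that does not dominate $S$. It is thus of the form $E'_P$, and (2) applies. \qed

\begin{lem}\label{discrep.lem}
Let $F$ be a divisor over $P$, and $v$ the restriction of $\ord_F$ to $k(X)$ via $\pr$.
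\begin{enumerate}
\item If $v$ is trivial, then $\ld(F)\geq 1$. If in addition $F$ is exceptional over $P$, then $\ld(F)\geq 2$.
\item Otherwise $v=m\cdot\ord_D$ for some $m\geq 1$ and some divisor $D$ over $X$. In this case either $F=D_P$, or $\ld(F)\geq 1+m\cdot\ld(D)$.
\end{enumerate}
\end{lem}

Proof. We use that if $Y$ is an excellent, regular scheme, $B\subset Y$ a regular divisor, and $F$ an exceptional divisor over $Y$, then
$$
a(F,Y,0)\geq 1\quad\mbox{and}\quad a(F,Y,B)\geq 0.
\eqno{(\ref{discrep.lem}.3)}
$$
See \cite[2.11]{Kol13}. This needs no resolution, since $F$ is reached by repeatedly blowing up its center \cite[2.22]{Kol13}.

If $v$ is trivial, the center of $F$ dominates $X$. The generic fiber of $\pr$ is regular and disjoint from $\Delta_P$, so (1) follows.

Now let $v$ be nontrivial, with center $s\in S$ and residue field $k(v)$. Set $d:=\dim\OO_{S,s}+\trdeg_Kk(X)$. The dimension formula gives $\trdeg_{k(s)}k(F)=d+n-1$. Moreover $\trdeg_{k(v)}k(F)\leq\trdeg_{k(X)}k(P)=n$. So there are $f_1,\dots,f_{d-1}\in\OO_v$ whose residues are algebraically independent over $k(s)$. Let $X'$ be a model on which the $f_i$ define morphisms to $\p^1_S$, and let $\eta\in X'$ be the point whose local ring is dominated by $\OO_v$. Then $\trdeg_{k(s)}k(\eta)\geq d-1$, so $\dim\OO_{X',\eta}\leq 1$ by the dimension formula. Hence $\eta$ is the generic point of a divisor $D$, and $v=m\cdot\ord_D$.

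The divisor $F$ has a center on the regular scheme $Y:=G\times\spec\OO_{X',\eta}$, contained in the regular divisor $D_P$. The crepant pull-back of $\Delta_P$ to $Y$ is $(1-\ld(D))D_P$, and $\ord_F(D_P)=m$. Therefore
$$
\ld(F)=1+a(F,Y,D_P)+m\cdot\ld(D).
$$
If $F\neq D_P$, then $F$ is exceptional over $Y$, and we conclude by (\ref{discrep.lem}.3). \qed

\begin{cor}\label{lower.cor}
Let $E$ be a divisor over $X$ that is not invariant.
\begin{enumerate}
\item If its generic translate is $m\cdot\ord_D$, then $\ld(\phi_*E_P)\geq 1+m\cdot\ld(D)$. If its generic translate is trivial, then $\ld(\phi_*E_P)\geq 1$.
\item If $E$ is an irreducible component of $\irr$, then $\ld(\phi_*E_P)\geq 1+\delta(E)$.
\end{enumerate}
\end{cor}

Proof. Apply Lemma~\ref{discrep.lem} to $F:=\phi_*E_P$. It is not of the form $D_P$ by (\ref{inv.lem}.2). In case (2) it is exceptional by Lemma~\ref{regpt.lem}. \qed

\begin{say}[The action on an invariant divisor]\label{triv.say}
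Let $D$ be an invariant prime divisor on a model $X'$. Let $\eta$ be its generic point and $s\in S$ the image of $\eta$. We view $\mu$ as a rational action on $X'$.

The map $\phi$ induces an automorphism of the local ring of $D_P$. So $\mu$ restricts to a rational action of $G_s$ on the normalization of the fiber $D_s$. By Lemma~\ref{regpt.lem}, $\mu$ is defined at $e(\eta)$ and maps it to $\eta$. Thus, for every smooth, connected subgroup $U\subset G_s$, pulling back by $\mu$ gives a homomorphism
$$
\theta_U:k(D)\to\OO_{U\times\eta,\,e(\eta)}.
$$
We say that $U$ {\it acts trivially} on $D$ if $\theta_U(f)=f$ for every $f$. For $U=G_s$ we also say that $G$ acts trivially on $D$.
\end{say}

\begin{lem}\label{triv.lem}
Assume that $G$ acts trivially on $D$.
\begin{enumerate}
\item $\mu$ is defined at every point of $G_\eta:=G\times\eta$, and $\mu|_{G_\eta}$ is the projection.
\item If $E$ is a divisor over $X$ with generic translate $m\cdot\ord_D$, then $E=D$.
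\end{enumerate}
\end{lem}

Proof. Let $W\subset G_\eta$ be the dense, open set of points at which $\mu$ is defined. By assumption $\mu|_W$ is the projection. So $\mu\bigl(g,\mu(h,x)\bigr)$ is defined at every point of $W\times_\eta W$. The multiplication $W\times_\eta W\to G_\eta$ is surjective, hence $W=G_\eta$ by descent.

By (1), $\phi^{-1}=\iota\phi\iota$ is defined at the points of $G_\eta$ and fixes them. The center of $\phi_*E_P$ on $G\times X'$ has its generic point in $G_\eta$. So the same holds for $E_P$, and the center of $E$ on $X'$ is $D$. \qed

\section{Comparing discrepancies}

In this section the action is admissible. Corollary~\ref{lower.cor} bounds $\ld(\phi_*E_P)$ from below, and we now bound it from above.

The tool is the negativity lemma \cite[Lem.5.15]{LM22}: if $q$ is a proper, birational morphism of excellent, normal, integral schemes, and $\Theta$ is a $\q$-Cartier $\q$-divisor such that $-\Theta$ is $q$-nef and $q_*\Theta\geq 0$, then $\Theta\geq 0$.

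Call a prime divisor $F\subset P$ {\it bad} if $\ld(\phi^{-1}_*F)<\ld(F)$.

\begin{lem}\label{bad.lem}
Every bad divisor is of the form $E_P$, where $E$ lies in a connected component of $\irr$ along which $(X,\Delta)$ is not log canonical.
\end{lem}

Proof. Since $\iota$ is an automorphism of $(P,\Delta_P)$ and $\phi^{-1}=\iota\phi\iota$, a divisor $F$ is bad iff $\ld(\phi_*\iota F)<\ld(\iota F)$. By admissibility, a bad divisor does not dominate $S$. So $F=\iota F=E_P$ for a prime divisor $E\subset X$ that does not dominate $S$. Clearly $E$ is not invariant, so by (\ref{inv.lem}.3) it lies in a connected component $I$ of $\irr$.

The generic translate of $E$ is nontrivial by (\ref{inv.lem}.1); write it as $m\cdot\ord_D$. The center of $\phi_*E_P$ maps into the center of $D$, so the latter meets $I$ by Lemma~\ref{conn.lem}. If $(X,\Delta)$ were log canonical along $I$, then Corollary~\ref{lower.cor} would give
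$$
\ld(\phi_*E_P)\geq 1\geq 1-\coeff_E\Delta=\ld(E_P),
$$
and $F$ would not be bad. \qed

\begin{prop}\label{neg.prop}
Let $E$ be a divisor over $X$ such that the center of $\phi_*E_P$ is contained in no bad divisor. Then
$$
\ld(\phi_*E_P)\leq\ld(E)+\sigma(E).
$$
\end{prop}

Proof. Choose a model $p:\Gamma\to P$ such that $E_P$ is a divisor on $\Gamma$ and $q:=\phi\circ p$ is a morphism. Fix a canonical divisor $K_\Gamma$, and set
$$
\Phi:=p^*(p_*K_\Gamma+\Delta_P)-q^*(q_*K_\Gamma+\Delta_P).
$$
We view a prime divisor $F\subset\Gamma$ as a divisor over $P$ via $p$. Its coefficient in $\Phi$ is $\ld(\phi_*F)-\ld(F)$. In particular, the divisors with positive coefficient in $q_*\Phi$ are exactly the bad ones.

So the generic point of the center of $\phi_*E_P$ has an affine neighborhood $U\subset P$ on which $q_*\Phi\leq 0$. From now on we work on $\Gamma_U:=q^{-1}(U)$, which meets the divisor $E_P$.

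Let $c$, $H$ and $N_\epsilon$ be as in (\ref{sigma.defn}). Since $q$ is birational, $q_*\OO_\Gamma(-p^*H_P)$ has generic rank $1$, so it has a nonzero section over $U$. This gives an effective Cartier divisor $B\sim-p^*H_P$ on $\Gamma_U$, independent of $\epsilon$. Set
$$
\Theta:=p^*(N_\epsilon)_P+\epsilon B-\Phi.
$$
Then $q_*\Theta\geq 0$ on $U$. The class $K_P+\Delta_P$ differs from $\pr^*(K_X+\Delta)$ by the pull-back of $\omega_{G/S}$, and every fiber of $q$ lies over a point of $G$. Hence, on the fibers of $q$,
$$
-\Theta\equiv p^*\pr^*(K_X+\Delta+\epsilon H-N_\epsilon),
$$
which is nef. Thus $\Theta\geq 0$ by the negativity lemma. Taking the coefficient of $E_P$ gives
$$
\ld(\phi_*E_P)-\ld(E)\leq c+\epsilon\cdot\coeff_{E_P}B.
$$
Let $\epsilon\to 0$, and then take the infimum over $c$. \qed

\begin{say}[Proof of Theorem~\ref{ineq.thm}]\label{ineq.pf}
The first assertion follows from Lemma~\ref{purity.lem}. Let $I$ and $E$ be as in the statement; $E$ is not invariant by Lemma~\ref{regpt.lem}.

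The center of $\phi_*E_P$ meets $e(I)$ by Lemma~\ref{conn.lem}, while all bad divisors are disjoint from $e(I)$ by Lemma~\ref{bad.lem}. So Proposition~\ref{neg.prop} applies. Together with (\ref{lower.cor}.2) it gives
$$
1+\delta(E)\leq\ld(\phi_*E_P)\leq 1-\coeff_E\Delta+\sigma(E),
$$
which is (\ref{ineq.thm}.1).

Suppose that the generic translate of $E$ is $m\cdot\ord_D$. The center of $D$ meets $I$ by Lemma~\ref{conn.lem}, and its image in $S$ is $\pi(E)$ by (\ref{inv.lem}.1). Since $D$ is invariant, $E\neq D$. So $G$ acts nontrivially on $D$ by (\ref{triv.lem}.2). \qed
\end{say}

\section{Log canonical models}

In Lemma~\ref{lc.inv.lem} and Proposition~\ref{unip.prop} we assume that the action is admissible, $(X,\Delta)$ is log canonical, and $K_X+\Delta$ is $\pi$-nef.

\begin{lem}\label{lc.inv.lem}
Every divisor $E$ over $X$ with $\ld(E)<1$ is invariant. If $E$ is not invariant, $\ld(E)=1$, and $E$ does not dominate $S$, then its generic translate is a multiple of a log canonical place on which $G$ acts nontrivially.
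\end{lem}

Proof. There are no bad divisors by Lemma~\ref{bad.lem}, so $\ld(\phi_*E_P)\leq\ld(E)$ by Proposition~\ref{neg.prop}. Now apply (\ref{lower.cor}.1), (\ref{inv.lem}.1) and (\ref{triv.lem}.2). \qed

\medskip
We need the standard description of rational $\ga$-actions, in all characteristics.

\begin{lem}\label{ga.lem}
Let $F$ be a field and $\theta_a:F\to F[a]_{(a)}$ a homomorphism such that $\theta_0$ is the identity and $\theta_b\theta_a=\theta_{a+b}$, where $\theta_b$ is applied to the coefficients. Let $L$ be the fixed field, and assume that $L\neq F$. Then $F=L(y)$ with $y$ transcendental over $L$, and $\theta_a(y)=y+Q(a)$ for a nonconstant $Q\in L[a]$.
\end{lem}

Proof. Set $B:=\{f\in F:\theta_a(f)\in F[a]\}$. The identity $\theta_b\theta_a=\theta_{a+b}$ shows that $\theta_a(B)\subset B[a]$.

Given $f\in F$, write $\theta_a(f)=f_1(a)/f_2(a)$ in lowest terms, with $f_2$ monic. Since this form is unique over $F(b)$, applying $\theta_b$ to the coefficients of $f_i(a)$ gives $f_i(a+b)$. Setting $a=0$ shows that $f_i(0)\in B$. As $f=f_1(0)/f_2(0)$, the quotient field of $B$ is $F$.

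We thus have a nontrivial $\ga$-action on the domain $B$, with ring of invariants $L$. Choose $y\in B$ such that $\theta_a(y)$ has minimal positive degree. The local slice theorem \cite[Chap.I, Sec.1]{Miy78} says that $\theta_a(y)-y$ has invariant coefficients, and that, after inverting the leading one, $B$ is the polynomial ring in $y$ over its invariants. Since $L$ is a field, $B=L[y]$. \qed

\begin{prop}\label{unip.prop}
Let $D$ be a log canonical place, and $s\in S$ the image of its generic point. Then $D$ is invariant, and every split unipotent subgroup of $G_s$ acts trivially on $D$.
\end{prop}

Proof. Invariance follows from Lemma~\ref{lc.inv.lem}. Let $D\subset X'$ and $\eta$ be as in (\ref{triv.say}), and let $K_{X'}+\Delta'$ be the pull-back of $K_X+\Delta$. The coefficients of $\Delta'$ are $\leq 1$, and the coefficient of $D$ is $1$. Assume that some split unipotent subgroup acts nontrivially. We show that the generic orbit of a $\ga$ is then an affine line containing an invariant point, which is impossible.

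\medskip
{\it Step 1: the line.} Passing to a term of a composition series, we find smooth, connected subgroups $U'\subset U\subset G_s$ and an isomorphism of groups $a:U/U'\cong\ga$, such that $U'$ acts trivially on $D$ and $U$ does not. Set $F:=k(D)$. By associativity, the functions $\theta_U(f)$ are invariant under translation by $U'$. So $\theta_U$ descends to a homomorphism $\theta_a$ as in Lemma~\ref{ga.lem}. Write
$$
F=L(y),\qquad\theta_U(y)=y+Q(a),
$$
where $L\supset k(s)$ is the fixed field.

Lift a transcendence basis $u_1,\dots,u_r$ of $L/k(s)$ to $\OO_{X',\eta}$. After passing to a higher model, these lifts define a morphism $X'\to(\p^1_S)^r$. Let $s'$ be the image of $\eta$ and $C$ the fiber of $D$ over $s'$. Then $C$ is a proper, integral curve over $k(s')$ with function field $F$, and its closed points have codimension $2$ in $X'$.

An excellent, normal, 2-dimensional local scheme with a divisor has a log resolution by finitely many normalized blow-ups of closed points \cite{Lip78}. Apply this at the finitely many points of $C$ where it is needed, blowing up the closures of the centers. We may thus assume that, at every point of $C$, the scheme $X'$ is regular and $\supp\Delta'$ has simple normal crossings. Then $C$ is regular, so $C=\p^1_L$ with coordinate $y$.

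\medskip
{\it Step 2: adjunction.} For a closed point $c\in C$, let $b_c$ be the coefficient of the component of $\Delta'-D$ through $c$, or $0$ if there is none. By adjunction, $\omega_{X'}(D)|_C$ is the dualizing sheaf of $C$, that is, $\OO_{\p^1_L}(-2)$. The curve $C$ maps to $X_s$, and nefness is preserved by extending the base field from $k(s)$ to $L$. Hence
$$
0\leq\deg_L\bigl((K_{X'}+\Delta')|_C\bigr)=-2+\sum_cb_c\,[k(c):L].
$$
The point $y=\infty$ contributes at most $1$. So there is a point $c\neq\infty$ with $b_c>0$.

\medskip
{\it Step 3: $c$ is invariant.} Let $x,z$ be regular parameters of $X'$ at $c$, such that $\Delta'=(x=0)+b_c(z=0)$ there and $D=(x=0)$. For $m\geq 1$, let $v_m$ be the monomial valuation with $v_m(x)=m$ and $v_m(z)=1$. It is a divisor over $X$ with log discrepancy $1-b_c<1$. So it is invariant by Lemma~\ref{lc.inv.lem}.

Let $\zeta$ be the generic point of $G\times c$. The local ring of $G\times X'$ at $\zeta$ is regular with parameters $x,z$, and $(v_m)_G$ is centered at its maximal ideal. An element of this ring that is not divisible by $x$ has the form $(\mbox{unit})\cdot z^j+xh$, and $(v_m)_G$ takes the value $j$ on it for $m>j$. Taking quotients, we see that if $\rho\in k(P)$ is a unit along $D_P$, then
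$$
(v_m)_G(\rho)=\ord_\zeta\bigl(\rho|_{D_P}\bigr)\quad\mbox{for }m\gg 0.
$$
Apply this to $\rho=\mu^*f/\pr^*f$, where $f$ is any unit of $\OO_{X',\eta}$. The left hand side is $0$ by the invariance of $v_m$. Thus, for the action of $G_s$ on the normalization of $D_s$, the valuation $\ord_c$ equals its own generic translate. It is therefore invariant by (\ref{inv.lem}.1), applied over $\spec k(s)$. By Lemma~\ref{regpt.lem}, this action is defined at $e(c)$, and maps it to $c$.

\medskip
{\it Step 4: the contradiction.} Let $f\in L[y]$ be the monic, irreducible polynomial defining $c$. By Step 3, $\theta_{G_s}(f)$ is regular at $e(c)$ and vanishes along $G_s\times c$. Restricting to $U$, we see that $\theta_U(f)=f\bigl(y+Q(a)\bigr)$ vanishes along $U\times c$. But its restriction to $U\times c$ is a nonconstant polynomial in $a$ with coefficients in $k(c)$. \qed

\begin{say}[Proof of Theorem~\ref{nef.thm}]\label{nef.pf}
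Here $\sigma$ vanishes identically. Suppose that a connected component $I$ of $\irr$ is disjoint from the non-klt locus. Then $(X,\Delta)$ is klt along $I$. By Theorem~\ref{ineq.thm}, $\delta(E)>0$ for every irreducible component $E\subset I$, which contradicts (\ref{ineq.thm}.1). Since $\mu$ is regular iff $\irr=\emptyset$, this proves (1).

For (2), suppose that $E$ is an irreducible component of $\irr$. By (\ref{ineq.thm}.1), $\coeff_E\Delta=\delta(E)=0$. So the generic translate of $E$ is a multiple of a log canonical place $D$, whose center $Z$ satisfies $\pi(Z)=\pi(E)$. The divisor $E$ shows that (a) and (c) fail for $Z$. Since $G$ acts nontrivially on $D$, (b) fails by Proposition~\ref{unip.prop}. \qed
\end{say}

\section{N\'eron models}

We return to the setting of the introduction, with $G:=\nero(A_K)$. The action is regular on $X_K$ and $\Delta_K=0$, so it is admissible. Since $X_K$ is smooth, the non-klt locus lies in closed fibers.

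\begin{say}[Proof of Theorem~\ref{ner.thm}]
The criterion is (\ref{nef.thm}.1). Regularity can be checked after localizing at each closed point $s\in S$. Then (\ref{ner.thm}.1) follows from (\ref{nef.thm}.1), while (\ref{ner.thm}.2) and (\ref{ner.thm}.3) are cases (a) and (b) of (\ref{nef.thm}.2). \qed
\end{say}

\begin{say}[Proof of Corollary~\ref{semiab.cor}]
Let $D\subset X'$ be a log canonical place of multiplicity $1$. Since $k$ is perfect, the smooth locus $W$ of $X'$ over the base contains the generic point $\eta$ of $D$. By the N\'eron mapping property, the difference map $X_K\times X_K\to A_K$ induces a morphism $d:W\times W\to\ner(A_K)$. The identities $d\bigl(\mu(g,x),x\bigr)=g$ and $d(x,x)=e$ hold near $e(\eta)$ and $\eta$, respectively. So no subgroup $\ga\subset G_k$ can act trivially on $D$.

By Proposition~\ref{unip.prop}, $G_k$ contains no $\ga$. Over a perfect field, a smooth, connected, commutative group with this property is semiabelian. \qed
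\end{say}

\begin{lem}\label{nontriv.lem}
Let $T$ be as in Theorem~\ref{dich.thm}, and assume that $G_k$ is not unipotent. Then $G$ acts nontrivially on every invariant divisor $D$ with center in $X_k$.
\end{lem}

Proof. Let $t$ be a uniformizer on $T$, and let $\ell$ be a prime that is invertible in $k$ and does not divide $N:=\ord_D(t)$. Since $G_k$ is commutative and not unipotent, it has a point of order $\ell$. The kernel of multiplication by $\ell$ is \'etale over $T$, so this point lifts to a section $\tau\in G(T)$ of order $\ell$.

Suppose that $G$ acts trivially on $D$. By (\ref{triv.lem}.1), translation by $\tau$ induces an automorphism of the local ring $(\OO,\mathfrak m)$ of $D$ that is the identity on $\OO/\mathfrak m$. It acts on $\mathfrak m/\mathfrak m^2$ by a scalar $\lambda$ with $\lambda^\ell=1$. It fixes $t$, so $\lambda^N=1$, and hence $\lambda=1$. Thus $\tau$ is unipotent on each $\OO/\mathfrak m^j$. Its order is invertible, so it is the identity on each $\OO/\mathfrak m^j$, hence on $\OO$. This is impossible, since $\tau$ gives a nontrivial translation of $X_K$. \qed

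\begin{say}[Proof of Theorem~\ref{dich.thm}]
If $G_k$ is unipotent, then it is split. So (2) follows from Lemma~\ref{lc.inv.lem} and Proposition~\ref{unip.prop}, and (3) follows from (\ref{ner.thm}.3).

Assume now that $G_k$ is not unipotent. Choose a log canonical place $D$, and a model $X'\subset\p^r_T$ on which $D$ is a divisor. If $X$ is projective and $\Delta=\red X_k$, we take $X'=X$. Write $X'_k=\sum N_iD_i$.

The divisor $D$ is invariant by Lemma~\ref{lc.inv.lem}. By Lemma~\ref{nontriv.lem} there is a $g\in G(k)$ such that, for general $x\in D(k)$, the map $\mu$ is defined at $(g,x)$ and $\mu(g,x)\neq x$.

Consider the pairs $(x,H_k)$, where $H_k\subset\p^r_k$ is a hyperplane and $x\in D\cap H_k$. They form an irreducible variety, which dominates both $D$ and the dual projective space, since $\dim D=\dim A_K\geq 1$. Choose a general pair, and lift $H_k$ to a hyperplane section $H$ of $X'$. Then $\mu(g,x)\notin H$. By Bertini's theorem, at every generic point of $H\cap X'_k$ the schemes $X'$ and $\red X'_k$ are regular, and $H$ is transversal to $\red X'_k$.

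Let $B$ be an irreducible component of $H\cap D$ through $x$. The map $\mu$ is defined at the generic point of $G\times B$, but does not send it into $B$, because $\mu(g,x)\notin B$. So no divisor with center $B$ is invariant.

Let $N$ be a common multiple of the $N_i$, and let $X^*\to X'$ be the normalized blow-up of the ideal sheaf $(t)+\OO_{X'}(-NH)$. This ideal is locally generated by $2$ elements, so the fibers have dimension $\leq 1$. Hence every exceptional divisor lies over a generic point of $H\cap X'_k$.

At such a point on $D_i$, let $z$ and $h$ be local equations of $D_i$ and $H$. They are regular parameters, and the ideal is $(z^{N_i},h^N)$. So there is exactly one exceptional divisor $E$ over this point, given by the monomial valuation with weights $N/N_i$ on $z$ and $1$ on $h$. Therefore
$$
\ld(E)=1+\tfrac{N}{N_i}\ld(D_i).
$$
In particular, the exceptional divisor over $B$ has discrepancy $0$ and is not invariant. So (2) fails.

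If $X'=X$ and $\Delta=\red X_k$, then all the exceptional divisors have discrepancy $0$. Let $\Delta^*$ be the birational transform of $\Delta$. Then $(X^*,\Delta^*)$ is crepant over $(X,\Delta)$, so it is a projective, log canonical minimal pair with generic fiber $X_K$. Its central fiber has a component that is not invariant. By (\ref{inv.lem}.3) the action on $X^*$ is not regular, so (3) fails. \qed
\end{say}

\end{document}
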